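\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tg}{\widetilde g}
\newcommand{\Lie}{\mathcal L}
\newcommand{\J}{\mathcal J}

\begin{document}

\title{Unique continuation at infinity for Einstein metrics of negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Einstein metrics, one of which has pinched negative curvature, are shown to be locally isometric as soon as they agree to a fixed exponential order along an arbitrarily thin sector of geodesic rays. No compactification is required. For metrics asymptotic to the complex, quaternionic or octonionic hyperbolic spaces, the critical order is found exactly. In contrast with the real hyperbolic case, it is larger than the volume entropy.
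\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns the extent to which an Einstein metric,
\begin{equation}\label{ein}
\Ric_g=\lambda g,
\end{equation}
is determined by its asymptotics along a small part of infinity. For conformally compact metrics in dimension $n+1$, whose curvature tends to $-1$, the answer was given by Anderson--Herzlich \cite{AH} and Biquard \cite{B2}: the metric is determined by its Fefferman--Graham expansion up to order $n$. We settle the problem for metrics of variable negative curvature, and in particular for those modelled on the other symmetric spaces of rank one. The latter include the Cheng--Yau metrics of strictly pseudoconvex domains \cite{CY} and the Einstein metrics constructed in \cite{B1}.

Throughout, the dimension is $n+1\ge3$, the given metrics are smooth, and two Einstein metrics under comparison have the same constant $\lambda$. Let $o$ be a point of a Riemannian manifold $M$ and $U$ an open ball in the unit sphere of $T_oM$. Suppose that the geodesics $\exp_o(t\theta)$, $\theta\in U$, are defined for all $t\ge0$, and that all sectional curvatures at their points lie in $[-b^2,-a^2]$, where $0<a\le b$. The metric then pulls back to a metric $g=dt^2+g_t$ on
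$$\Omega=(0,\infty)\times U .$$
We call $(\Omega,g)$ a {\it sector}. A {\it subsector} over a ball $U'\Subset U$ is a set $[t_0,\infty)\times U'$.

\begin{theorem}\label{t1}
There is a constant $\mu_0=\mu_0(n,a,b)$ with the following property. Let $(\Omega,g)$ be an Einstein sector, and let $\tg$ be an Einstein metric, defined on $\Omega$ for $t$ large, such that
\begin{equation}\label{hyp}
|\tg-g|_g=O(e^{-\mu t})
\end{equation}
for some $\mu\ge\mu_0$. Then over each $U'\Subset U$ there are a subsector $\Omega'$ and a smooth map $\Phi:\Omega'\to\Omega$ with
\begin{equation}\label{concl}
\Phi^*\tg=g,\qquad \dist(\Phi(x),x)=O(e^{-\mu t}).
\end{equation}
\end{theorem}

No structure at infinity is assumed, and nothing is required of the derivatives of $\tg-g$.

The main result identifies the best exponent when the geometry is asymptotically symmetric. Let $(X_0,g_0)$ be one of $\mathbb CH^m$, $\mathbb HH^m$ or $\mathbb OH^2$, where $m\ge2$, with curvature in $[-4,-1]$. Put $q=1,3,7$ respectively, and $p=n-q$. The volume entropy of $X_0$ is $Q=p+2q$, and $\Ric_{g_0}=-\Lambda g_0$ with $\Lambda=p+4q$. Let $\mu_*$ be the positive root of $\mu(\mu-Q)=2\Lambda$, so that
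\begin{equation}\label{crit}
\mu_*=\begin{cases}2m+2&\text{for }\mathbb CH^m,\\
2m+1+\sqrt{4m^2+12m+17}&\text{for }\mathbb HH^m,\\
11+\sqrt{193}&\text{for }\mathbb OH^2.\end{cases}
\end{equation}
A sector is {\it asymptotic to} $X_0$ if its curvature tensor, written in a suitable orthonormal frame at each point, tends uniformly to that of $X_0$ as $t\to\infty$. No rate of convergence is imposed.

\begin{theorem}\label{t2}
If the Einstein sector $(\Omega,g)$ is asymptotic to $X_0$, then the conclusion of Theorem \ref{t1} holds for every $\mu>\mu_*$. For each $X_0$, this statement is false with $\mu=\mu_*$.
\end{theorem}

In the real hyperbolic case the critical order $n$ is the volume entropy. Here $\mu_*\ge Q+2$, so the literal analogue of the theorem of \cite{AH}, \cite{B2} fails.

These local results have global consequences. The first is an extension property for asymptotic isometries.

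\begin{corollary}\label{c3}
Let $(M,g)$ and $(\widetilde M,\tg)$ be complete, simply connected Einstein manifolds of the same dimension, and let $\Omega$ be a sector in $M$. Suppose $f:\Omega\to\widetilde M$ is smooth and $|f^*\tg-g|=O(e^{-\mu t})$, where either $\mu\ge\mu_0$, or $\Omega$ is asymptotic to $X_0$ and $\mu>\mu_*$. Then on any subsector, $f$ lies within distance $O(e^{-\mu t})$ of an isometry $M\to\widetilde M$.
\end{corollary}

\begin{corollary}\label{c4}
Let $g$ be the Cheng--Yau metric of a smoothly bounded strictly pseudoconvex domain in $\mathbb C^m$, $m\ge2$, and let $d$ be the Euclidean distance to the boundary. Let $\tg$ be an Einstein metric, not assumed K\"ahler, on a connected one-sided neighborhood of a boundary point. If $|\tg-g|_g=O(d^{\,m+1+\varepsilon})$ for some $\varepsilon>0$, then an open subset of this neighborhood is isometric to an open subset of the Cheng--Yau manifold, and $\tg$ is locally K\"ahler everywhere.
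\end{corollary}

We next describe the earlier work known to us. For linear equations, Mazzeo \cite{Mz} proved unique continuation from an open part of the boundary of a conformally compact manifold, and van den Ban--Schlichtkrull \cite{BS} treated eigenfunctions on exact symmetric spaces. In variable curvature, Vasy--Wunsch \cite{VW} excluded eigenfunctions which decay faster than every exponential in all directions. Corollary \ref{lin} below needs only a finite rate in one sector. For the Einstein equations, the results of \cite{AH}, \cite{B2} have Lorentzian counterparts in \cite{CD}, \cite{HS}, where the curvature is again asymptotically constant. Expansions of asymptotically complex hyperbolic Einstein metrics with smooth boundary data are studied in \cite{BH}, \cite{Mt}, and the order $d^{\,m+1}$ is that of the undetermined term in Graham's expansion \cite{G} for the complex Monge--Amp\`ere equation. We know of no earlier unique continuation theorem at infinity for Einstein metrics whose curvature is not asymptotically constant.

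The strategy comes from \cite{AH}, and has two parts. The first is to find a gauge which preserves the Cauchy data and in which a Carleman estimate applies. We use the geodesic gauge based on a convex hypersurface which cuts off the sector, together with Biquard's coupling \cite{B2} of an elliptic equation to transport equations. The hypersurface is a variant of the convex barriers of \cite{A1}. As in \cite{VW}, convexity is the source of the Carleman estimate.

The second part is to pass from finite to infinite order of contact. In \cite[\S4]{AH} this is done by testing against smooth functions on the boundary and integrating the indicial equations, with the Riccati equation removing a spurious root. In our setting there is no smooth boundary. We therefore carry out that argument on $X_0$, where testing becomes convolution on a nilpotent group, and transfer the result to $\Omega$ by compactness.

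The geometric preparations are in \S2. Theorem \ref{t1} is proved in \S3 and the positive part of Theorem \ref{t2} in \S4. The examples at the critical order and the corollaries are in \S5.

\section{Half-spaces and Regular Gauges.}

We write $|u|_k=\sum_{j\le k}|\nabla^ju|$ for the pointwise $C^k$ norm with respect to $g$. On a sector, the comparison theorems give
\begin{equation}\label{comp}
\begin{gathered}
a(g-dt^2)\le\nabla^2t\le b\coth(bt)(g-dt^2),\\
g\ge dt^2+a^{-2}\sinh^2(at)\,g_{S^n},\qquad dV\le Ce^{nbt}\,dt\,d\theta .
\end{gathered}
\end{equation}
If $U'\Subset U''\subset U$, a curve which starts at $(t,\theta)$, $\theta\in U'$, and leaves $(0,\infty)\times U''$ has length at least $t-C$. Indeed, this is true for the hyperbolic metric which bounds $g$ from below.

For an Einstein sector, interior estimates for $\Delta\Rm=\Rm*\Rm$ give constants $c_k=c_k(n,b)$ with
\begin{equation}\label{bg}
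|\nabla^k\Rm|(x)\le c_k\qquad\text{whenever } B(x,1)\Subset\Omega .
\end{equation}
The Einstein condition plays no other role in the construction of the half-spaces below. A constant is called {\it universal} if it depends only on $n,a,b$ and the $c_k$.

\begin{lemma}\label{inj}
On a subsector, the injectivity radius of $g$ tends uniformly to infinity with $t$.
\end{lemma}

\begin{proof}
There are no conjugate points. If the statement fails, there are thus geodesic loops $\sigma_i$ of length at most some $R$, based at points $(t_i,\theta_i)$ with $\theta_i\in U'$ and $t_i\to\infty$. Choose $t_*>R+1$ so that balls of radius $3R+3$ centered in $[t_*,\infty)\times\overline{U'}$ are relatively compact in $\Omega$.

Translate $\sigma_i$ in the $t$ variable until its base point has $t=t_*$. This does not increase its length. The resulting loops lie in a fixed compact set, and by \eqref{comp} their projections to $U$ have length tending to $0$. For large $i$ they can therefore be contracted through loops of length at most $R+1$, by shrinking first the $\theta$ component and then the $t$ component.

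Each loop in this homotopy lifts, by the exponential map, to the tangent space at its base point. The set of parameters for which the lift is closed is open and closed, and includes that of the constant loop. But $\sigma_i$ lifts to a segment, a contradiction.
\end{proof}

Far out in a subsector we may consequently use {\it uniform} partitions of unity. These are subordinate to covers of bounded multiplicity by balls of a fixed radius, and have bounded derivatives of every order.

\begin{proposition}\label{half}
Given $U'\Subset U$, there is a closed domain $E$, with smooth boundary $\Sigma$ and contained in a subsector, with the following properties. The function $r=\dist(\cdot,\Sigma)$ is smooth on $E$, and the flow of $T=\nabla r$ identifies $E$ with $[0,\infty)\times\Sigma$. Moreover:

{\rm (i)} $r\le t$ on $E$, and $E$ contains a subsector over $U'$ on which $r\ge t-C$;

{\rm (ii)} $A=\nabla^2r$ satisfies $\frac a2(g-dr^2)\le A\le 2b(g-dr^2)$;

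{\rm (iii)} on $E$ the injectivity radius of $\Omega$ is at least $2$, and $|\nabla^kr|$, $|\nabla^kt|$ are bounded for each $k\ge1$. The bounds are universal for $k\le10$.
\end{proposition}

\begin{proof}
First let $f$ be any function with $|\nabla f|=1$ and $\nabla^2f\ge\frac a2(g-df^2)$. For $k\ge3$ let $y_k$ be the norm of the restriction of $\nabla^kf$ to $(\nabla f)^\perp$. Differentiating $|\nabla f|^2=1$ respectively $k-1$ and $k$ times, and commuting derivatives, gives
\begin{equation}\label{damp}
|\nabla^kf|\le y_k+P_k,\qquad \dot y_k\le-\tfrac{ka}2\,y_k+P_k .
\end{equation}
Here the dot is the derivative along $\nabla f$, and $P_k$ is a polynomial in the $c_j$ and the $|\nabla^jf|$ with $j<k$. The negative term comes from the $k$ terms in which $\nabla^2f$ acts on one slot of $\nabla^kf$. Taking $f=t$, induction shows that on a subsector each $|\nabla^kt|$ is bounded, with a universal bound once $t$ is large.

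Choose $U'\Subset U_1\Subset U_2\Subset U_3\Subset U$, and a smooth function $\chi_0:U\to[0,1]$ equal to $0$ near $\overline{U_1}$ and to $1$ near $U\setminus U_2$. Regarded as a function on $\Omega$, it has oscillation $O(e^{-at})$ on unit balls. As in \cite{AS}, we smooth it at unit scale. On a subsector over $U_3$, set $\chi=\sum\chi_0(x_j)\zeta_j$, where $\{\zeta_j\}$ is a uniform partition of unity with centers $x_j$. For large $t$, we have $\chi=0$ over $U_1$, $\chi=1$ outside $U_2$, and $|\nabla^k\chi|\le C_ke^{-at}$ for $k\ge1$. Define
$$F=e^{-at/2}+\chi,\qquad E=\{F\le\delta\},$$
with $\delta$ small. Then $E$ is complete, and on $E$ the field $\nu=-\nabla F/|\nabla F|$ satisfies
$$|\nu-\nabla t|_k\le C_ke^{-at/2}\le C_k\delta.$$
Hence the principal curvatures of all level sets of $F$ in $E$, with respect to $\nu$, lie in $[a/2,2b]$.

In particular $\nabla^2F<0$ on $\ker dF$. Along a geodesic leaving $\Sigma$ in the direction $\nu$, the derivative of $F$ is initially negative, and it can have no first zero. So the geodesic remains in the interior of $E$ for all positive time. The Riccati equation $\nabla_TA+A^2+R(\cdot,T)T=0$ preserves the bounds in (ii), and so there are no focal points.

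The pulled back metric on $[0,\infty)\times\Sigma$ dominates the product metric, and is thus complete. The normal exponential map is a local isometry from this manifold to $E$ which takes interior to interior and is the identity on $\Sigma$. It is therefore a covering with one sheet.

Along $\Sigma$, the derivatives of $r$ are polynomials in those of $\nu$ and of the curvature. Thus (iii) follows, for small $\delta$, from \eqref{damp} with $f=r$ and from Lemma \ref{inj}. Finally, the radial segment from a point of $E$ toward $o$ meets $\Sigma$, so $r\le t$. A curve to $\Sigma$ from a point of $E$ over $U'$ must either reach $\{e^{-at/2}=\delta\}$ or leave the sector over $U_1$. This gives (i).
\end{proof}

We call $E$ a {\it half-space}, and put $E_\rho=\{r\ge\rho\}$. For a small vector field $Y$, the map $x\mapsto\exp_xY(x)$ is denoted by $\exp Y$.

A global harmonic gauge would regularize $\tg-g$, but it need not preserve the order of decay. This is the analogue of the difficulty with Cauchy data explained in \cite[\S2]{AH}. We therefore use harmonic coordinates only at unit scale.

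\begin{lemma}\label{reg}
Let $g$ be Einstein and $\mu>0$. There are constants $\delta_0,C,C_k$ with the following property. Suppose $w=ce^{-\mu r}$ and $\tg$ is an Einstein metric with $|\tg-g|\le w\le\delta_0$ on $E_\rho$. Then there is a local diffeomorphism $\Psi=\exp Y:E_{\rho+1}\to E_\rho$ such that
$$|Y|\le Cw,\qquad |\Psi^*\tg-g|_k\le C_kw\quad\text{for all }k .$$
If $|\tg-g|_1\le w$, then also $|Y|_1\le Cw$. The constants do not depend on $\rho$, $c$ or $\tg$.
\end{lemma}

\begin{proof}
Cover $E_{\rho+1}$ by $g$-harmonic coordinate balls $(B,x)$ of a fixed small size, in which $g$ is close to the Euclidean metric and bounded in every $C^k$. We may shrink the balls by a fixed factor several times and still have a cover. On a given ball, $w$ is comparable to its supremum $\delta$.

We shall use the following fact.

\smallskip
$(*)$ {\it Let $k\ge1$. Suppose $f^*g''=g'$, where $g'-g$ and $g''-g$ are $O(\delta)$ in $C^k$, and $z=f-\mathrm{id}$ is $O(\delta)$ in $C^0$. Then $z=O(\delta)$ in $C^{k+1}$ on a smaller ball.}
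\smallskip

Indeed, $\partial f$ is bounded, and $\partial^2f=\partial f\cdot\Gamma'-(\Gamma''\circ f)(\partial f,\partial f)$. Hence $|\partial^2z|\le C(\delta+|\partial z|)$. The interior interpolation inequality gives the $C^2$ bound, and differentiating the equation gives the others.

All small $\tg$-balls in $B$ have almost Euclidean volume. By \cite[Thm.~3.2]{A2}, this and the Ricci bound imply an interior lower bound for the harmonic radius of $\tg$. Being Einstein, $\tg$ then has bounded geometry of all orders on a smaller ball.

Solve $\Delta_{\tg}y^\alpha=0$ with $y^\alpha=x^\alpha$ on $\partial B$. The function $y-x$ satisfies a uniformly elliptic equation in divergence form, whose right side is the divergence of a field of size $O(\delta)$. The energy estimate and \cite[Thm.~8.16]{GT} give
$$\|y-x\|_{W^{1,2}}+\|y-x\|_{L^\infty}\le C\delta .$$
On a smaller ball, the functions $\tg^{-1}(dy^\alpha,dy^\beta)-g^{\alpha\beta}\circ y$ are therefore $O(\delta)$ in $L^2$. The $\tg$-covariant derivatives of $y$ are bounded there, so these functions are uniformly Lipschitz, and hence uniformly small. Thus $y$ is an embedding on $\tg$-balls of a definite size. As $|y-x|\le C\delta$, it is an embedding of a smaller ball, with an inverse $\psi$ defined on a still smaller one.

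The metric $\psi^*\tg$ is bounded in every $C^k$, and $\|\psi^*\tg-g\|_{L^2}\le C\delta$. The coordinates $x$ are harmonic for both $\psi^*\tg$ and $g$. By \eqref{ein}, their difference solves a homogeneous linear elliptic system whose coefficients are bounded in every $C^k$. Hence $|\psi^*\tg-g|_k\le C_k\delta$ in the interior.

Let $\psi_i$ be the maps so obtained on the various balls. By $(*)$, $\psi_i^{-1}\psi_j-\mathrm{id}=O(\delta)$ in every $C^k$ on overlaps. Let $\Psi(x)$ be the $\tg$-center of mass \cite{K} of the points $\psi_j(x)$, with weights given by a uniform partition of unity. Then $\psi_i^{-1}\Psi$ is the center of mass of the maps $\psi_i^{-1}\psi_j$ for the uniformly smooth metric $\psi_i^*\tg$. It too is thus $O(\delta)$-close to the identity in every $C^k$. This proves the first assertion. The last one follows from $(*)$ with $f=\Psi$ and $k=1$.
\end{proof}

\section{Proof of Theorem 1.1.}

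By Proposition \ref{half}(i), it is enough to prove the following statement on a half-space.

\begin{theorem}\label{t3}
Let $g$ be Einstein. There is a universal $\mu_0$ with the following property. If $\tg$ is an Einstein metric on $E_\rho$ and $|\tg-g|=O(e^{-\tau r})$ with $\tau\ge\mu_0$, then there are $\rho'$ and a smooth map $\Phi:E_{\rho'}\to E_\rho$ such that $\Phi^*\tg=g$ and $\dist(\Phi(x),x)=O(e^{-\tau r})$.
\end{theorem}

We begin with the linear estimates, which use only \eqref{bg}. Since the order of decay is finite, the large parameter must enter the weight through a bounded function. Put $\alpha=a/2$ and, for $s\ge0$,
\begin{equation}\label{wt}
\phi=\tau r-\frac{4s}{\alpha}e^{-\alpha r/4},\qquad \kappa=\phi'=\tau+se^{-\alpha r/4}.
\end{equation}
Then $\phi\le\tau r$, $\kappa\ge\tau$, $|\kappa'|\le\alpha\kappa/4$ and $|\kappa''|\le C\kappa$. The concavity of $\phi$ is small enough to be compensated by the convexity of the level sets of $r$.

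\begin{lemma}\label{carl}
There are universal $\tau_0,C$ such that, for $\tau\ge\tau_0$, $s\ge0$ and every tensor field $u$ with compact support in the interior of $E$,
\begin{align}
\int e^{2\phi}\big(\kappa|u|_1^2+\kappa^{-1}|u|_2^2\big)&\le C\int e^{2\phi}|\Delta u|^2,\label{c1}\\
\int e^{2\phi}|u|_2^2&\le C\int e^{2\phi}\kappa^{-2}|\nabla_Tu|_2^2.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
Set $z=e^\phi u$, $X=\kappa T$ and $f=\dv X-\alpha\kappa$. Then $|f|_1\le C\kappa$, and
$$e^\phi\Delta u=Pz-P'z-\alpha\kappa z,\qquad P=\Delta+\kappa^2,\quad P'=2\nabla_X+f .$$
Modulo integrands of size $O(\kappa|z||\nabla z|)$, integration by parts gives
\begin{align*}
-(\Delta z,2\nabla_Xz)&=\int 2\nabla X(\nabla z,\nabla z)-(\dv X)|\nabla z|^2,\\
-(\kappa^2z,2\nabla_Xz)&=\int(\kappa^2\dv X+2\kappa^2\kappa')|z|^2,\\
-(Pz,fz)&=\int f\,(|\nabla z|^2-\kappa^2|z|^2).
\end{align*}
Since $\nabla X=\kappa A+\kappa'dr^2$ and $A\ge\alpha(g-dr^2)$, the sum satisfies
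$$-(Pz,P'z)\ge\int\alpha\kappa|\nabla z|^2+\tfrac\alpha2\kappa^3|z|^2-3\alpha\kappa|\nabla_Tz|^2-C\kappa|z||\nabla z| .$$
We also have $\|Pz-P'z\|^2\ge\|P'z\|^2-2(Pz,P'z)$ and $\|P'z\|^2\ge2\|\kappa\nabla_Tz\|^2-C\|\kappa z\|^2$. For $\tau_0$ large, the negative terms and the term $\alpha\kappa z$ are absorbed. In terms of $u$ this gives
\begin{equation}\label{c0}
\int e^{2\phi}\big(\kappa^3|u|^2+\kappa|\nabla u|^2\big)\le C\int e^{2\phi}|\Delta u|^2 .
\end{equation}
Now apply the Bochner inequality $\|\nabla^2y\|\le C(\|\Delta y\|+\|\nabla y\|+\|y\|)$ to $y=\kappa^{-1/2}e^\phi u$. The terms in which derivatives fall on the weight are bounded by the left side of \eqref{c0}. This proves \eqref{c1}.

Next,
$$0=\int\dv(\kappa^{-1}e^{2\phi}|u|^2T)=\int e^{2\phi}\Big(\big(2+O(\kappa^{-1})\big)|u|^2+2\kappa^{-1}\langle u,\nabla_Tu\rangle\Big),$$
so that $\|e^\phi u\|\le2\|\kappa^{-1}e^\phi\nabla_Tu\|$. Apply this to $u$, $\nabla u$ and $\nabla^2u$. The commutators satisfy $|[\nabla_T,\nabla^j]u|\le C|u|_j$, and are absorbed for $\tau_0$ large. This proves \eqref{c2}.
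\end{proof}

\begin{proposition}\label{uc}
For each $K$ there is $\tau_1$, depending only on $K$ and universal constants, with the following property. Let $u,v$ be $C^3$ tensor fields on $E_\rho$ such that
\begin{equation}\label{sys}
|\Delta u|\le K(|u|_1+|v|_2),\qquad |\nabla_Tv|_2\le K(|u|_2+|v|_2).
\end{equation}
If $e^{\tau r-nbt}(|u|_2+|v|_2)\in L^2(E_\rho)$ for some $\tau\ge\tau_1$, then $u=0$ and $v=0$ on $E_{\rho+1}$.
\end{proposition}

By \eqref{comp}, the integrability condition holds whenever $|u|_2+|v|_2=O(e^{-\tau r})$.

\begin{proof}
Multiplying $u$ and $v$ by $e^{-nbt}$ changes $K$ only by a controlled amount. So we may assume that $e^{\tau r}(|u|_2+|v|_2)\in L^2$. Let $\chi(r)$ vanish near $r=\rho$ and equal $1$ for $r\ge\rho+1$. For fixed $s$, the function $\kappa$ is bounded and $\phi\le\tau r$. Cutting off where $t$ is large and passing to the limit, we may therefore apply \eqref{c1} to $\chi u$ and \eqref{c2} to $\chi v$.

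Let $I_1$ and $I_2$ be the two left sides. The region $\rho\le r\le\rho+1$ contributes at most $C'e^{2\phi(\rho+1)}$ to the right sides, with $C'$ independent of $s$. Using \eqref{sys} elsewhere, and $\kappa\ge\tau$, we get
$$I_1\le C(\tau^{-1}I_1+I_2)+C'e^{2\phi(\rho+1)},\qquad I_2\le C\tau^{-1}(I_1+I_2)+C'e^{2\phi(\rho+1)},$$
where $C$ depends only on $K$ and universal constants. For $\tau_1$ large, it follows that $e^{-2\phi(\rho+1)}(I_1+I_2)$ is bounded as $s\to\infty$. But $\phi(r)-\phi(\rho+1)\to\infty$ for every $r>\rho+1$, so $u$ and $v$ vanish there.
\end{proof}

\begin{corollary}\label{lin}
Let $\Omega$ be a sector satisfying \eqref{bg}. For each $K$ there is $\tau$ such that every smooth tensor field with $|\Delta u|\le K|u|_1$ and $|u|=O(e^{-\tau t})$ vanishes identically.
\end{corollary}

\begin{proof}
By interior estimates, the $W^{2,2}$ norm of $u$ on unit balls centered in $E$ is $O(e^{-\tau t})$. Proposition \ref{uc} with $v=0$ shows that $u$ vanishes on an open set. It then vanishes everywhere, by Aronszajn's interior unique continuation theorem \cite{Ar}.
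\end{proof}

The next lemma gives a gauge which preserves the order of contact. For this it has to be normalized at infinity rather than on $\Sigma$.

\begin{lemma}\label{gauge}
There is a universal $\tau_2$ with the following property. Suppose $|\tg-g|_k=O(e^{-\tau r})$ on $E_\rho$ for all $k$, where $\tau\ge\tau_2$. Then on some $E_{\rho'}$ there is a $C^6$ vector field $Z$, with $|Z|_6=O(e^{-\tau r})$, such that $\hat g=(\exp Z)^*\tg$ satisfies
\begin{equation}\label{geo}
\hat g(T,\cdot)=dr,\qquad |\hat g-g|_5=O(e^{-\tau r}).
\end{equation}
\end{lemma}

\begin{proof}
We require that $\exp Z$ take the integral curves of $T$ to $\tg$-geodesics. This is an equation
$$\nabla_TZ=V,\qquad \nabla_TV=G(x,Z,V),$$
where $G$ is a smooth fiber-preserving map, defined for $|Z|,|V|\le1$. If $\rho'$ is large, the derivatives of $G$ up to order $7$ are universally bounded over $E_{\rho'}$. Moreover $G(x,0,0)=-\widetilde\nabla_TT$ is $O(e^{-\tau r})$, together with its derivatives.

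Let $\mathcal B$ be the space of $C^6$ vector fields on $E_{\rho'}$, with norm $\sup e^{\tau r}|\cdot|_6$. Let $\varphi_\sigma$ be the flow of $T$, and let $\Pi_\sigma$ denote parallel transport along it. The operator
$$(IV)(x)=-\int_0^\infty\Pi_\sigma^{-1}V(\varphi_\sigma x)\,d\sigma$$
is a right inverse of $\nabla_T$. By the commutator estimate and Gronwall's inequality, the $C^6$ norm of the integrand at $x$ is at most $Ce^{C\sigma}|V|_6(\varphi_\sigma x)$. Hence $I$ has norm at most $C/(\tau-C)$ on $\mathcal B$, with $C$ universal.

Fix $L>0$ bounding $\|G(\cdot,0,0)\|_{\mathcal B}$ for all large $\rho'$, and then take $\rho'$ so large that $Le^{-\tau\rho'}$ is small. On the ball of radius $L$ in $\mathcal B\times\mathcal B$, the map $G$ has a universal Lipschitz constant. For $\tau_2$ large, $(Z,V)\mapsto(IV,IG(\cdot,Z,V))$ is thus a contraction of this ball. Its fixed point gives $Z$, and the estimate in \eqref{geo} follows.

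The field $T$ is geodesic for $\hat g$. So $\hat g(T,T)$ is constant along $T$, and it equals its limit $1$. The form $\omega=\hat g(T,\cdot)-dr$ then satisfies $\Lie_T\omega=0$, whence $|\omega|(\varphi_\sigma x)\ge e^{-2b\sigma}|\omega|(x)$. If $\tau_2>2b$, this forces $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t3} and \ref{t1}]
Apply Lemma \ref{reg} and then Lemma \ref{gauge}. This replaces $\tg$ by a pullback $\hat g$ which satisfies \eqref{geo}, under a map with displacement $O(e^{-\tau r})$. We show that $h=\hat g-g$ vanishes for large $r$.

The function $r$ has the same unit gradient $T$ for both metrics. Let $\hat A$ be its Hessian for $\hat g$, and let $H,\hat H$ be its two Laplacians. Since $g$ is Einstein, commutation of derivatives and the traced Riccati equation give
\begin{equation}\label{simons}
\Delta A=\nabla^2H+\Rm*A,\qquad T(H)=-|A|^2-\lambda,\qquad \Lie_Tg=2A .
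\end{equation}
The same equations hold for $\hat g$. Put $u=\hat A-A$ and $v=(h,\hat H-H)$, and work where $r$ is so large that $|h|_5$ is small. There $|\hat A|_2$ and $|\hat H|_2$ are universally bounded, and so
$$|(\hat\Delta-\Delta)\hat A|+|(\hat\nabla^2-\nabla^2)\hat H|+|\widehat{\Rm}-\Rm|\le C|h|_2 .$$
The difference of the first equations in \eqref{simons} thus gives $|\Delta u|\le K(|u|+|v|_2)$. The other two give
$$\nabla_Th=2u+A*h,\qquad T(\hat H-H)=|A|_g^2-|\hat A|_{\hat g}^2 ,$$
and hence $|\nabla_Tv|_2\le K(|u|_2+|v|_2)$.

Here $K$ is universal, and $|u|_2+|v|_2=O(e^{-\tau r})$. With $\mu_0=\max(\tau_1,\tau_2)$, Proposition \ref{uc} gives $h=0$ for large $r$. The resulting map is a local isometry between smooth metrics, and is therefore smooth.
\end{proof}

\section{Proof of Theorem 1.2.}

In this section $g$ is Einstein and asymptotic to $X_0$, and $\mu>\mu_*$ is fixed. Note that $\mu>6$. We shall raise the order of contact from $\mu$ to beyond $\mu_0$ by changes of gauge. Lemma \ref{gauge} cannot be used at this stage, since the regularity of the geodesic gauge is limited by the order of decay. Its linearization will be used only in $C^0$.

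Let $\Gamma_h$ be the variation of the Levi-Civita connection in the direction $h$. Then
$$\Gamma_{\Lie_Zg}(T,T)=\nabla_T\nabla_TZ+R(Z,T)T.$$
Suppose $|h|_1\le ce^{-\mu r}$ on $E_\rho$, with $\rho$ so large that the operator norm of $R(\cdot,T)T$ is at most $5$. Define a vector field $Z=\J h$ by solving, in a parallel frame along each integral curve of $T$,
\begin{equation}\label{volt}
Z(r)=\int_r^\infty(\sigma-r)\big(\Gamma_h(T,T)-R(Z,T)T\big)(\sigma)\,d\sigma .
\end{equation}
In the norm $\sup e^{\mu r}|Z|$ this is a contraction, with ratio $5/\mu^2$. Thus $|\J h|\le Cc\,e^{-\mu r}$. By the Neumann series and dominated convergence, the solutions converge whenever the data in \eqref{volt} converge locally uniformly with these uniform bounds. The same definition applies on $X_0$, with $r$ a Busemann function.

\subsection*{The model space.}
In horospherical coordinates, $X_0=\mathbb R\times N$, where $N$ is a nilpotent group with Lie algebra $\mathfrak n=\mathfrak v\oplus\mathfrak z$, $\dim\mathfrak v=p$, $\dim\mathfrak z=q$. The center $\mathfrak z$ has an orthonormal basis $z_k$ for which the bracket on $\mathfrak v$ is
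$$\beta(x,y)=2\sum_k\langle J_kx,y\rangle z_k,$$
the $J_k$ being anticommuting orthogonal complex structures. The metric is
$$g_0=dr^2+e^{2r}g_{\mathfrak v}+e^{4r}g_{\mathfrak z},$$
with $g_{\mathfrak v},g_{\mathfrak z}$ left-invariant. The shape operator of the horospheres is the derivation $D$ equal to $1$ on $\mathfrak v$ and $2$ on $\mathfrak z$. Thus $\tr D=Q$ and $\tr D^2=\Lambda$.

We use the orthonormal frame consisting of $e_0=\partial_r$ and of left-invariant fields on $N$ multiplied by $e^{-r}$ or $e^{-2r}$. It is parallel along $\partial_r$, and its structure functions are constant.

An endomorphism $\xi$ of $\mathfrak n$ acts on brackets by $\xi\cdot\beta=\xi\beta(\cdot,\cdot)-\beta(\xi\cdot,\cdot)-\beta(\cdot,\xi\cdot)$. The Ricci endomorphism of any nilpotent metric Lie algebra is given by
\begin{equation}\label{mom}
\tr(\Ric_\beta\,\xi)=\tfrac14\langle\xi\cdot\beta,\beta\rangle ,
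\end{equation}
where the inner product of brackets is summed over ordered pairs of basis vectors; see \cite{L}. In our case $\Ric_\beta$ equals $-2q$ on $\mathfrak v$ and $p$ on $\mathfrak z$. In other words, $\Ric_\beta=QD-\Lambda I$.

For a metric $dr^2+g_r$ with shape operator $A$, the tangential and normal Einstein equations are
\begin{equation}\label{coh}
\dot A+(\tr A)A-\Ric_{g_r}=\Lambda I,\qquad \tr\dot A+\tr A^2=\Lambda .
\end{equation}

\begin{lemma}\label{ind}
Consider an $N$-invariant variation of $g_r$, with symmetric matrix $2\xi(r)$ in the frame above. The linearization of \eqref{coh} at $g_0$ is
\begin{equation}\label{ode}
\ddot\xi+Q\dot\xi+(\tr\dot\xi)D-\mathcal M\xi=0,\qquad \tr\ddot\xi+2\tr(D\dot\xi)=0,
\end{equation}
where $\mathcal M$ is a self-adjoint operator with $\mathcal MD=0$ and $0\le\mathcal M\le2\Lambda$.
\end{lemma}

\begin{proof}
The varied metric is $\langle(1+2\varepsilon\xi)e^{rD}\cdot,e^{rD}\cdot\rangle$, and $A=\frac12g_r^{-1}\dot g_r$. After conjugation by the automorphism $e^{rD}$, the variation of $A$ is $\dot\xi+[D,\xi]$, and that of $\dot A$ is $\ddot\xi-[D,[D,\xi]]$.

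The map $e^{\varepsilon\xi}$ converts the change of inner product on $\mathfrak n$ into a change of bracket, with derivative $\xi\cdot\beta$. By \eqref{mom}, the variation of the Ricci endomorphism is therefore $[\Ric_\beta,\xi]+\mathcal R\xi$, where $\mathcal R$ is defined on symmetric matrices by
$$\langle\mathcal R\xi,\xi'\rangle=\tfrac12\langle\xi\cdot\beta,\xi'\cdot\beta\rangle .$$
Since $[\Ric_\beta,\xi]=Q[D,\xi]$, we obtain \eqref{ode} with $\mathcal M\xi=[D,[D,\xi]]+\mathcal R\xi$. This operator is self-adjoint and non-negative, and it annihilates the derivation $D$.

The block diagonal and off-diagonal matrices are orthogonal for $\mathcal M$. Indeed, $\xi\cdot\beta$ lies in $\bigwedge^2\mathfrak v^*\otimes\mathfrak z$ for the former, and is orthogonal to this space for the latter. If $\xi$ has diagonal blocks $\xi_1$ on $\mathfrak v$ and $\xi_2$ on $\mathfrak z$, then, as $\langle J_k,J_l\rangle=p\delta_{kl}$,
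$$\langle\mathcal M\xi,\xi\rangle=2\sum_k\Big|\sum_l(\xi_2)_{kl}J_l-J_k\xi_1-\xi_1J_k\Big|^2\le2\big(\sqrt p\,|\xi_2|+2\sqrt q\,|\xi_1|\big)^2\le2\Lambda|\xi|^2 .$$
If $\xi=B+B^*$ with $B:\mathfrak v\to\mathfrak z$, then $B\cdot\beta=0$, and \eqref{mom} gives
$$|\xi\cdot\beta|^2=\langle[B,B^*]\cdot\beta,\beta\rangle=4\tr(\Ric_\beta[B,B^*])=2Q|\xi|^2.$$
So $\mathcal M=Q+1\le2\Lambda$ on the off-diagonal matrices.
\end{proof}

\begin{proposition}\label{liou}
Let $h$ solve the linearized Einstein equations on $\{r>\rho\}\subset X_0$, with $|h|_k\le C_ke^{-\mu r}$ for all $k$. Then $Z=\J h$ is smooth and $h=\Lie_Zg_0$. On $\{r\ge\rho+1\}$ one has $|Z|_3\le C'e^{-\mu r}$, where $C'$ depends only on $X_0$, $\mu$ and the $C_k$.
\end{proposition}

\begin{proof}
Let $\mathcal A^\nu$ be the space of tensors whose frame components are $O(e^{-\nu r})$ as $r\to\infty$, locally uniformly on $N$, together with all their derivatives in $r$ and in coordinates on $N$. Assume first that $h\in\mathcal A^\mu$.

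Equation \eqref{volt} now has constant coefficients, so $Z\in\mathcal A^\mu$. Then $\ell=h-\Lie_Zg_0$ lies in $\mathcal A^\mu$, solves the linearized equations, and has $\Gamma_\ell(T,T)=0$. For $\omega=\ell(T,\cdot)$, the last condition reads
$$\Lie_T\omega=\tfrac12d(\omega(T)).$$
Evaluating on $T$ shows that $\omega(T)$ is constant along $T$, hence zero. Then $\Lie_T\omega=0$, and $\omega=0$ since $\mu>2$. Thus $\ell$ is tangential; call its matrix $2\xi$.

Suppose $\xi\in\mathcal A^\nu$ with $\nu\ge\mu$. In our frame, the linearized Einstein operator is a polynomial in $e_0,\dots,e_n$ with constant matrix coefficients. Any term containing some $e_i$ with $i\ge1$ maps $\mathcal A^\nu$ to $\mathcal A^{\nu+1}$. Hence \eqref{ode} holds modulo $\mathcal A^{\nu+1}$. Write $\xi=\xi^\perp+fD$ with $\xi^\perp\perp D$. We obtain
$$\ddot\xi^\perp+Q\dot\xi^\perp-\mathcal M\xi^\perp\in\mathcal A^{\nu+1},\qquad Q\ddot f+2\Lambda\dot f+\tr\ddot\xi^\perp\in\mathcal A^{\nu+1}.$$
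By Lemma \ref{ind}, the homogeneous solutions of the first equation are combinations of terms $e^{-\sigma r}$ with $\sigma$ real and $\sigma(\sigma-Q)\le2\Lambda$. Hence $\sigma\le\mu_*<\nu$, and integration from infinity gives $\xi^\perp\in\mathcal A^{\nu+1}$. The exponents for $f$ in the second equation are $0$ and $2\Lambda/Q<4$, so $f\in\mathcal A^{\nu+1}$ as well. By induction, $\ell\in\mathcal A^\nu$ for every $\nu$.

Let $W$ be the variation of $\nabla\Rm$ in the direction $\ell$. Every metric satisfies an identity of the form $\Delta\nabla\Rm=\Rm*\nabla\Rm+\nabla^3\Ric$. Since $\nabla\Rm=0$ for $g_0$, its linearization is
$$\Delta W=\Rm*W.$$
Consider a unit speed geodesic which starts at a fixed point with $\dot r\ge1/2$. By convexity of $r$ it keeps this property. Its projection to $N$ has speed $O(e^{-r})$, and so stays in a fixed compact set. Thus $W$ decays faster than any exponential on a sector. By Corollary \ref{lin} and interior unique continuation, $W=0$ on $\{r>\rho\}$.

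For the metrics $g_0+\varepsilon\ell$, the Riccati equation gives
$$(\nabla_TR)(\cdot,T)T=-\big(\partial_r+[A,\cdot\,]\big)(\dot A+A^2).$$
Hence $W=0$ implies a linear ordinary differential equation for $\xi$ in $r$, with constant coefficients and leading term $\partial_r^3\xi$. No non-zero solution of such an equation decays faster than every exponential. So $\ell=0$.

For general $h$, define $h_\varphi$ through its frame components by
$$h_\varphi(r,y)=\int_N\varphi(z)h(r,zy)\,dz=\int_N\varphi(zy^{-1})h(r,z)\,dz,$$
where $\varphi\in C_c^\infty(N)$ is non-negative with integral $1$. The first expression is an average of pullbacks by isometries which preserve $r$. So $h_\varphi$ satisfies the hypotheses, with the same constants. The second expression shows that $h_\varphi\in\mathcal A^\mu$. Therefore $h_\varphi=\Lie_{\J h_\varphi}g_0$.

Letting $\varphi$ concentrate at the identity, we get $h=\Lie_Zg_0$ in the sense of distributions. It follows that $\Delta Z-\Lambda Z=(\dv h-\frac12d\tr h)^\sharp$. Since $|Z|\le Ce^{-\mu r}$, interior elliptic estimates complete the proof.
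\end{proof}

\subsection*{Improving the order of contact.}
Let $x_i\in E$ with $r(x_i)\to\infty$. By \eqref{bg} and Lemma \ref{inj}, a subsequence of $(\Omega,g,x_i)$ converges smoothly to a complete, simply connected Einstein manifold. At each point the limit has the curvature tensor of $X_0$.

For Einstein metrics, $\frac12\Delta|\Rm|^2-|\nabla\Rm|^2$ is an invariant cubic polynomial in $\Rm$, and this polynomial vanishes on the curvature tensor of $X_0$. So the limit has parallel curvature, and it is $X_0$. Passing to a further subsequence, $r-r(x_i)$ converges smoothly to a convex function with unit gradient. Such a function is a Busemann function \cite[\S3]{BGS}.

\begin{lemma}\label{impr}
Given $\varepsilon>0$, there are $\bar\rho,\bar\delta,C$ with the following property. Let $\rho\ge\bar\rho$ and $w=ce^{-\mu r}$, and let $\tg$ be an Einstein metric with $|\tg-g|_1\le w\le\bar\delta$ on $E_\rho$. Then there is a local diffeomorphism $\Theta:E_\rho\to E_\rho$, equal to the identity for $r\le\rho+5$, such that
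\begin{align*}
\dist(\Theta(x),x)+|\Theta^*\tg-g|&\le Cw\quad\text{on }E_\rho,\\
|\Theta^*\tg-g|_1&\le\varepsilon w\quad\text{on }E_{\rho+6}.
\end{align*}
\end{lemma}

\begin{proof}
Take $\Psi=\exp Y$ from Lemma \ref{reg}, and put $h=\Psi^*\tg-g$. Then $|Y|_1\le Cw$ and $|h|_k\le C_kw$ on $E_{\rho+1}$. Let $C'$ be the constant of Proposition \ref{liou} for these $C_k$.

Fix $\eta>0$. We claim that if $\bar\rho$ is large and $\bar\delta$ is small, then for each $x\in E_{\rho+4}$ there is a smooth vector field $Z_x$ on $B(x,1)$ with
\begin{equation}\label{loc}
|Z_x|_3\le2C'w,\qquad |h-\Lie_{Z_x}g|_1+|Z_x-\J h|\le\eta w .
\end{equation}
If not, there are counterexamples $(\rho_i,w_i,h_i,x_i)$ with $\rho_i\to\infty$ and $w_i(x_i)\to0$. Pass to a limit $(X_0,r)$ as above, based at the $x_i$. A subsequence of $h_i/w_i(x_i)$ converges smoothly on $\{r>-3\}$ to a tensor $h_\infty$ with $|h_\infty|_k\le C_ke^{-\mu r}$. Since $g$ and $g+h_i$ are Einstein and $w_i(x_i)\to0$, the limit solves the linearized equations.

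By the continuity property of \eqref{volt}, $\J h_i/w_i(x_i)$ converges to $\J h_\infty$, uniformly on the unit ball about the base point. Transplant $w_i(x_i)\J h_\infty$ to $B(x_i,1)$. By Proposition \ref{liou}, this field satisfies \eqref{loc} for large $i$. This contradiction proves the claim.

On $E_{\rho+5}$, set $Z=\sum\zeta_jZ_{x_j}$, where $\{\zeta_j\}$ is a uniform partition of unity with $\zeta_j$ supported in $B(x_j,1/2)$. On overlaps, $Z_{x_i}-Z_{x_j}$ is $O(\eta w)$ in $C^0$, because both fields are close to $\J h$. It is also $O(w)$ in $C^3$, and hence $O(\eta^{1/3}w)$ in $C^2$ by interpolation. Therefore
$$|Z|_2\le Cw,\qquad |h-\Lie_Zg|_1\le C\eta^{1/3}w ,$$
with $C$ independent of $\eta\le1$. Taylor's formula now gives
$$|\exp(-Z)^*(g+h)-g|_1\le|h-\Lie_Zg|_1+Cw^2\le\varepsilon w,$$
if first $\eta$ and then $\bar\delta$ are chosen small.

Write $\Psi\circ\exp(-Z)=\exp Y'$, so that $|Y'|_1\le Cw$. We take $\Theta=\exp(\chi Y')$, where $\chi(r)$ increases from $0$ to $1$ within $(\rho+5,\rho+6)$.
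\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} for $\mu>\mu_*$]
By Proposition \ref{half}(i) and Lemma \ref{reg}, we may assume that $|\tg-g|_1\le ce^{-\mu r}$ on $E_{\rho_0}$. Take $\varepsilon=e^{-6\mu_0}$ in Lemma \ref{impr}, and increase $\rho_0$ until that lemma applies. Put
$$\rho_j=\rho_0+6j,\qquad w_j=c\,\varepsilon^je^{-\mu r}.$$
Starting from $\tg_0=\tg$, the lemma produces inductively maps $\Theta_j$, extended by the identity to $E_{\rho_0}$, and Einstein metrics $\tg_{j+1}=\Theta_j^*\tg_j$, such that
$$|\tg_j-g|_1\le w_j,\qquad |\tg_{j+1}-g|\le Cw_j\qquad\text{on }E_{\rho_j}.$$

Since $\Theta_j$ is the identity for $r\le\rho_j$, the compositions $\Theta_0\circ\dots\circ\Theta_j$ are eventually constant on each set where $r$ is bounded. Their limit $\Theta$ is a local diffeomorphism. Its displacement is at most $C\sum w_j=O(e^{-\mu r})$.

For $\rho_j\le r\le\rho_{j+1}$ we have $\Theta^*\tg=\tg_{j+1}$ and $\varepsilon^j\le Ce^{-\mu_0r}$. Hence
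$$|\Theta^*\tg-g|=O(e^{-(\mu+\mu_0)r}).$$
Theorem \ref{t3} now applies to $\Theta^*\tg$, and Proposition \ref{half}(i) gives \eqref{concl}.
\end{proof}

\section{The Critical Order and Isometry Extension.}

The top eigenvalue allowed by Lemma \ref{ind} does occur, with eigenvector $\Ric_\beta$. The corresponding deformation can be integrated, and this completes the proof of Theorem \ref{t2}.

\begin{proposition}\label{sharp}
For each $X_0$ there is an Einstein metric $\tg$ on a set $\{r>\rho\}\subset X_0$, with $|\tg-g_0|=O(e^{-\mu_*r})$, which is not locally symmetric on any open set.
\end{proposition}

\begin{proof}
Let $\tg=dr^2+e^{2f_1}g_{\mathfrak v}+e^{2f_2}g_{\mathfrak z}$, with $f_1,f_2$ functions of $r$. Put $x=\dot f_1$, $y=\dot f_2$, $z=f_2-2f_1$ and $H=px+qy$. The mixed Ricci components vanish, since the isotropy group of $N$ contains automorphisms preserving $\tg$ with no common non-zero fixed vector in $\mathfrak n$. The slices have Ricci endomorphism $e^{2z}\Ric_\beta$. Thus \eqref{coh} is equivalent to the system
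$$\dot x=\Lambda-Hx-2qe^{2z},\qquad \dot y=\Lambda-Hy+pe^{2z},\qquad \dot z=y-2x,$$
together with the constraint
$$\mathcal C=H^2-px^2-qy^2+pq\,e^{2z}-(n-1)\Lambda=0 .$$
The system implies $\dot{\mathcal C}=-2H\mathcal C$, so the constraint is preserved.

The metric $g_0$ corresponds to the equilibrium $(x,y,z)=(1,2,0)$. There the derivative of $\mathcal C$ in the direction $(1,2,0)$ is $2(Q^2-\Lambda)\ne0$. So $(z,\dot z)$ are local coordinates on the surface $\mathcal C=0$, in which the flow is
$$\ddot z+H\dot z=\Lambda(e^{2z}-1).$$
The equilibrium is a saddle, with stable eigenvalue $-\mu_*$. Take a non-constant orbit on its stable manifold. Then $x-1$, $y-2$ and $z$ are $O(e^{-\mu_*r})$. Choosing $f_1=r+O(e^{-\mu_*r})$ and $f_2=2f_1+z$ gives the required decay.

The metric $\tg$ is analytic. If it were locally symmetric on an open set, its radial curvatures $-\dot x-x^2$ and $-\dot y-y^2$ would be constant, and so equal to $-1$ and $-4$. Non-constant solutions of $\dot x=1-x^2$ and $\dot y=4-y^2$ approach $1$ and $2$ at the exact rates $e^{-2r}$ and $e^{-4r}$. As $\mu_*>4$, the orbit would be constant, a contradiction.
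\end{proof}

Along a unit speed geodesic of $X_0$ one has $\ddot r\ge1-\dot r^2$. Hence $r\ge t-C$ on a narrow sector about $\partial_r$. On this sector, the metric of Proposition \ref{sharp} satisfies \eqref{hyp} with $\mu=\mu_*$, while \eqref{concl} is impossible.

\begin{proof}[Proof of Corollary \ref{c3}]
Apply Theorem \ref{t1} or \ref{t2} to $f^*\tg$, which is an Einstein metric for large $t$. Then $f\circ\Phi$ is a local isometry from a subsector to $\widetilde M$, within distance $O(e^{-\mu t})$ of $f$. Einstein metrics are analytic in harmonic coordinates \cite{DK}. A germ of isometry between complete, simply connected analytic manifolds extends to a global isometry \cite[Ch.~VI, \S6]{KN}. This extension agrees with $f\circ\Phi$ on the whole subsector, which is connected.
\end{proof}

\begin{remark}\label{asym}
{\rm Theorem \ref{t2} applies near every boundary point of an asymptotically symmetric Einstein metric in the sense of \cite{B1}. Over an open subset of the boundary, such a metric has the form
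$$g=ds^2+e^{2s}\gamma+e^{4s}\eta^2+O(e^{-\varepsilon s}),$$
where the error is estimated with two derivatives, and its curvature tends to that of $X_0$. Along unit speed geodesics, $\ddot s\ge1-\dot s^2-o(1)$ as $s\to\infty$. A geodesic which starts far out with $\dot s\ge1/2$ therefore keeps this property, and has $\dot s\to1$. Its projection to the boundary has speed $O(e^{-s})$, and so stays near its starting point. These geodesics form a sector on which $s/t\to1$ uniformly. So $t$ may be replaced by $s$ in \eqref{hyp}, for any $\mu>\mu_*$.

If $\tg-g$ has a polyhomogeneous expansion, it thus suffices that $|\tg-g|=o(e^{-\mu_*s})$. We do not know whether this borderline condition suffices for general sectors.}
\end{remark}

\begin{proof}[Proof of Corollary \ref{c4}]
Scale the metrics so that $\lambda=-(2m+2)$. The Cheng--Yau metric then has the form in Remark \ref{asym}, with $d$ comparable to $e^{-2s}$; see \cite{CY}, \cite{B1}. The hypothesis is therefore $|\tg-g|=O(e^{-(\mu_*+2\varepsilon)s})$, and Theorem \ref{t2} gives the isometry. Since $\tg$ is analytic, its local holonomy group at every point equals its restricted holonomy group \cite[Ch.~II, \S10]{KN}. The latter is thus conjugate to a subgroup of $U(m)$.
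\end{proof}

\end{document}
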